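\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\newcommand\PPP{{\mathcal P}}
\newcommand\ZZZ{{\mathcal Z}}
\newcommand\OOO{{\mathcal O}}
\newcommand\dd{\mathrm{d}}
\newcommand\eps{\varepsilon}

\title{Recovering polynomial paths from their third signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Am\'endola, Friz and Sturmfels made two conjectures about polynomial paths of
degree $m$ in dimension $d$: one on the dimension of the variety of their
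signature tensors, and one on recovering a path from its tensor. We prove both
whenever $m\le d$, by showing that the third signature of the moment curve has
trivial stabilizer. We then prove both for $m$ up to $d^2/3-O(d)$, which for
tensors of order three is the optimal range to leading order.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the recovery of a path $X=(X_1,\ldots,X_d):[0,1]\to\CC^d$
from finitely many of the iterated integrals
$$
\sigma(f_1,\ldots,f_k):=\int_{0<t_1<\cdots<t_k<1}\dd f_1(t_1)\cdots \dd f_k(t_k)
$$
studied by Chen \cite{Chen}. The {\it $k$th signature} $\sigma^{(k)}(X)$ is
the tensor with entries $\sigma(X_{i_1},\ldots,X_{i_k})$. On monomials with
positive exponents, integration gives a product whose denominators are partial
sums (cf.\ \cite[Example 2.2]{AFS}):
\begin{equation}
\label{product}
\sigma(t^{a_1},\ldots,t^{a_k})=\prod_{j=1}^k\frac{a_j}{a_1+\cdots+a_j}.
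\end{equation}
For example, the parabola $X=(t,t^2)$ has
$$
\sigma^{(2)}(X)=\begin{pmatrix}1/2&2/3\\1/3&1/2\end{pmatrix},
$$
and so does $AX$ for every matrix $A$ of determinant $1$ fixing the vector
$(1,1)$. Recovery therefore requires $k\ge3$.

A {\it polynomial path of degree $m$} is one whose coordinates lie in the span
of $t,t^2,\ldots,t^m$. The $k$th signatures of these paths parametrize a
projective variety $\PPP_{d,k,m}$. Its dimension is at most $md-1$. It is also
at most $\lambda_{d,k}-1$, where $\lambda_{d,k}$ counts Lyndon words of length
at most $k$ on $d$ letters \cite[Theorem 6.1]{AFS}. Call $\PPP_{d,k,m}$
{\it rationally identifiable} if a generic path of degree $m$ is determined
among such paths by its $k$th signature, up to a $k$th root of unity.

\vskip.1in
\noindent
{\bf Conjecture.} (Am\'endola, Friz and Sturmfels
\cite[Conjectures 6.10 and 6.12]{AFS})
{\it For $k\ge3$, the variety $\PPP_{d,k,m}$ has dimension
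$\min(md,\lambda_{d,k})-1$. It is rationally identifiable when
$md<\lambda_{d,k}$.}
\vskip.1in

\noindent
For $k=3$ one has $\lambda_{d,3}=d(d+1)(2d+1)/6$, so the predicted threshold
for $m$ is
\begin{equation}
\label{threshold}
\frac{\lambda_{d,3}}{d}=\frac{d^2}{3}+\frac d2+\frac16.
\end{equation}
The same conjecture was made for piecewise linear paths with $m$ steps. For
those, Pfeffer, Seigal and Sturmfels proved unique recovery when $m\le d$
\cite[Theorem 6.2]{PSS}, and Schmitz \cite{Schmitz} gave an efficient
algorithm when $m=d$. For polynomial paths, even the case $m\le d$ was left
open. The best result that we know of is the following, obtained by computing
determinants. It extends the range $m\le15$ of \cite[Lemma 6.16]{AFS}.

\vskip.1in
\noindent
{\bf Theorem.} (Pfeffer, Seigal and Sturmfels \cite[\S 3]{PSS})
{\it For $m\le30$, the tensor $\sigma^{(3)}(t,t^2,\ldots,t^m)$ has finite
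stabilizer in $GL_m$. Hence $\dim\PPP_{d,3,m}=md-1$ for $m\le\min(d,30)$.}
\vskip.1in

Our first result determines this stabilizer for every $m$, and so settles both
parts of the conjecture for $m\le d$. It holds for arbitrary real exponents,
and is proved in Section~\ref{first-proof-section}.

\begin{theorem}
\label{stabilizer-theorem}
Let $\psi=(t^{a_1},\ldots,t^{a_m})$ with $0<a_1<\cdots<a_m$, and let $k\ge3$.
If $A,A'$ are complex $d\times m$ matrices and $A$ has rank $m$, then
$$
\sigma^{(k)}(A\psi)=\sigma^{(k)}(A'\psi)
\quad\Longleftrightarrow\quad
A'=\omega A\ \text{ with }\ \omega^k=1.
$$
\end{theorem}

The next two results allow $m$ to grow quadratically in $d$.

\begin{theorem}
\label{dimension-theorem}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] If $m\le (d^2+d+1)/3$, then $\dim\PPP_{d,k,m}=md-1$ for all $k\ge3$.
\item[(b)] If $m\ge (d^2+2d)/3$, then $\dim\PPP_{d,3,m}=\lambda_{d,3}-1$.
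\end{enumerate}
\end{theorem}

\begin{theorem}
\label{recovery-theorem}
If $d\ge2$ and $m\le(d^2-d+1)/3$, then $\PPP_{d,k,m}$ is rationally
identifiable for all $k\ge3$.
\end{theorem}

\noindent
The threshold \eqref{threshold} is the average of the two bounds in
Theorem~\ref{dimension-theorem}. For $d=10$ it equals $38.5$, and we obtain the
predicted dimension for all $m\ne38,39$, and unique recovery for $m\le30$.
Remark~\ref{open-remark} lists the cases of the conjecture that we do not
prove.

Sections~\ref{jet-section}--\ref{recursion-section} prepare the proof of
Theorem~\ref{dimension-theorem}, which is given in
Section~\ref{second-proof-section}. Section~\ref{recovery-section} deduces
Theorem~\ref{recovery-theorem} from the other two.

\section{The Euler operator}
\label{Euler-section}

Let $U$ be the complex span of $t^{a_1},\ldots,t^{a_m}$, and $U_\RR$ their real
span. The {\it Euler operator} $\theta:=t\,\dd/\dd t$ acts invertibly on $U$,
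with distinct eigenvalues $a_i$. For $f,g,h$ in $U$ one has
\begin{equation}
\label{single-integrals}
\sigma(f,g)=\int_0^1 f\,(\theta g)\,\frac{\dd t}{t},\qquad
\sigma(f,g,h)=\int_0^1 f\,(\theta g)\,\bigl(h(1)-h\bigr)\,\frac{\dd t}{t}.
\end{equation}
In particular $\sigma(\theta f,g)$ is positive definite on $U_\RR$, so the
bilinear form $\sigma(f,g)$ is nondegenerate on $U$. By \eqref{product},
$$
\sigma(\theta t^a,t^b)=\frac{ab}{a+b},\qquad
\sigma(\theta t^a,t^b,t^c)=\frac{abc}{(a+b)(a+b+c)},
$$
and both are symmetric in $a,b$. This symmetry characterizes $\theta$. The
statement is akin to computing the center of a form in the sense of Harrison
\cite{Harrison}, and the proof adapts the classical sign-change argument for
orthogonal polynomials.

\begin{proposition}
\label{Euler-proposition}
Let $L:U\to U$ be linear. Then $\sigma(Lf,g)$ and $\sigma(Lf,g,h)$ are
symmetric in $f,g$, for all $h$ in $U$, if and only if $L$ is a scalar multiple
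of $\theta$.
\end{proposition}

\begin{proof}
Put $\Lambda:=L\theta^{-1}$. Taking $p=\theta f$ and $q=\theta g$ in
\eqref{single-integrals}, the condition says that $\Lambda$ is self-adjoint for
each of the bilinear forms
$$
(p,q)_h:=\int_0^1 pqh\,\frac{\dd t}{t},\qquad h\in\RR\oplus U_\RR.
$$
Scalars have this property. For the converse we may assume $\Lambda$ real,
since the equations are linear with real coefficients. As $(\ ,\ )_1$ is
positive definite, $\Lambda$ is diagonalizable over $\RR$. If it is not scalar,
then grouping its eigenspaces gives a decomposition
$$
U_\RR=U'\oplus U'',\qquad 1\le\dim U'\le\dim U'',
$$
which is orthogonal for every $(\ ,\ )_h$.

We use Descartes' rule: a nonzero real combination of $l+1$ real powers of $t$
has at most $l$ positive zeros, counted with multiplicity. Fix $p\ne0$ in $U'$,
and set $s:=\dim U''-1$. We claim that for some $q\ne0$ in $U''$, the product
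$pq$ changes sign at most $m$ times in $(0,1)$.

\vskip.1in
\noindent
{\sf Case 1.} The function $p$ has at most $s$ distinct zeros in $(0,1)$.

Choose $q$ vanishing at all of them. Every zero of $pq$ in $(0,1)$ is then a
zero of $q$, and there are at most $m-1$ of these.

\vskip.1in
\noindent
{\sf Case 2.} The function $p$ has more than $s$ distinct zeros in $(0,1)$.

Choose $q$ vanishing at $s$ of them. The zeros of $pq$ have total multiplicity
at most $2m-2$. Each chosen zero has some multiplicity $\mu\ge2$, and accounts
for at most $\mu-2$ sign changes. This leaves at most
$2m-2-2s=2\dim U'\le m$ sign changes.

\vskip.1in
Now suppose $pq$ changes sign at exactly $l\le m$ points of $(0,1)$. Choose
$h\ne0$ in the real span of $1,t^{a_1},\ldots,t^{a_l}$ vanishing at these
points. By Descartes' rule they are simple zeros of $h$, and are its only
positive zeros. Thus $pqh$ does not change sign, contradicting $(p,q)_h=0$.
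\end{proof}

\begin{corollary}
\label{rigidity}
The identity is the only $T$ in $GL(U)$ preserving all three of the forms
$\sigma(f)$, $\sigma(f,g)$ and $\sigma(f,g,h)$.
\end{corollary}

\begin{proof}
The operator $T^{-1}\theta T$ has the symmetry in
Proposition~\ref{Euler-proposition}, so it is a multiple of $\theta$. It has
the same nonzero trace as $\theta$, so it equals $\theta$. Hence $T$ rescales
each monomial $t^{a_i}$. Since $\sigma(t^{a_i})=1$, every scale factor is $1$.
\end{proof}

\section{Proof of Theorem~\ref{stabilizer-theorem}}
\label{first-proof-section}

Write $\sigma^{\le k}:=(\sigma^{(1)},\ldots,\sigma^{(k)})$. We first recall how
one tensor determines those below it.

\begin{proposition}\textup{(cf.\ \cite[\S 6]{AFS})}
\label{shuffle-proposition}
If $\sigma^{(1)}(X)\ne0$ and $\sigma^{(k)}(Y)=\sigma^{(k)}(X)$, then
$\sigma^{\le k}(Y)=\sigma^{\le k}(\omega X)$ for some $\omega$ with
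$\omega^k=1$.
\end{proposition}

\begin{proof}
Subdividing the domain of integration gives the shuffle identity
$$
\sigma(f)\,\sigma(g_1,\ldots,g_j)
=\sum_{i=0}^j\sigma(g_1,\ldots,g_i,f,g_{i+1},\ldots,g_j).
$$
Thus $\sigma(f)^k=k!\,\sigma(f,\ldots,f)$. Applying this to all linear
combinations $f$ of the coordinates shows that $\sigma^{(k)}$ determines
$\sigma^{(1)}$ up to a $k$th root of unity. Once $\sigma^{(1)}\ne0$ is known,
the shuffle identity recovers $\sigma^{(j)}$ from $\sigma^{(j+1)}$.
\end{proof}

In Theorem~\ref{stabilizer-theorem}, the backward implication is homogeneity.
For the forward one, note that $\sigma^{(1)}(A\psi)=A\psi(1)\ne0$. After
multiplying $A'$ by a $k$th root of unity, we may therefore assume
$\sigma^{\le3}(A\psi)=\sigma^{\le3}(A'\psi)$. In order two this reads
$$
AGA^{\mathsf T}=A'GA'^{\mathsf T},
$$
where $G:=\sigma^{(2)}(\psi)$ is invertible. The left side has the same column
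space as $A$, so $A'=AT$ for some $T$ in $GL_m(\CC)$. Applying a left inverse
of $A$ in each tensor factor gives $\sigma^{\le3}(T\psi)=\sigma^{\le3}(\psi)$.
Corollary~\ref{rigidity} shows that $T$ is the identity, which proves the
theorem.

\begin{remark}
The argument is constructive, and does not need the exponents in advance. Say
$d=m$, so that the coordinates of $X=A\psi$ form a basis of $U$. In this basis,
Proposition~\ref{Euler-proposition} is a linear system for $L$ whose
coefficients are entries of $\sigma^{\le3}(X)$. The eigenvalues of a nonzero
solution are the $a_i$ up to a common factor. Its eigenvectors, normalized by
$\sigma(f)=1$, are the rows of $A^{-1}$.
\end{remark}

\section{The Jacobian, via jets of two-forms}
\label{jet-section}

From now on $U$ is the span of $t,\ldots,t^m$, so that $U^d$ is the space of
polynomial paths. By Proposition~\ref{shuffle-proposition}, the number
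$\dim\PPP_{d,k,m}+1$ is the generic rank of the differential of
$\sigma^{\le k}$ on $U^d$. Likewise, rational identifiability says that a
generic fiber of $\sigma^{\le k}$ is one point.

Let $\ZZZ_d$ be the space of closed $2$-forms on $\CC^d$ whose coefficients are
polynomials of degree at most $1$. These are the forms $\dd\alpha$, where the
$1$-form $\alpha$ has coefficients of degree at most $2$. Hence
$$
\dim\ZZZ_d=d\binom{d+2}{2}-\binom{d+3}{3}+1=\lambda_{d,3}-d.
$$
Given a path $X$ and $\Omega$ in $\ZZZ_d$, define the covector-valued function
$$
h_\Omega(t):=\Omega_{X(t)}(\dot X(t),\,\cdot\,),
\qquad\text{so that}\qquad \langle h_\Omega,\dot X\rangle=0.
$$
By \eqref{single-integrals}, the entries of $\sigma^{\le3}(X)$ generate the
same algebra of functions on $U^d$ as the integrals $\int_X\alpha$, which
include the coordinates of $X(1)$. In a direction $\delta$ with $\delta(1)=0$,
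integration by parts shows that $\int_X\alpha$ has derivative
$-\int_0^1\langle h_{\dd\alpha},\delta\rangle\,\dd t$. Consequently the rank of
$\sigma^{\le3}$ at $X$ is $d$ plus the rank of the pairing
\begin{equation}
\label{pairing}
(\Omega,\delta)\longmapsto\int_0^1\langle h_\Omega,\delta\rangle\,\dd t,
\qquad \Omega\in\ZZZ_d,\quad \delta\in U^d,\quad \delta(1)=0.
\end{equation}
We reduce this rank computation to a local problem in which $m$ does not
appear.

\begin{definition}
A {\it germ} in $\CC^d$ is an element $X$ of $(t\CC[[t]])^d$ with
$\dot X(0)\ne0$. Call it {\it $N$-surjective}, or {\it $N$-injective}, if the
map
$$
\ZZZ_d\longrightarrow
\{h\in(\CC[t]/t^N)^d:\langle h,\dot X\rangle=0\},\qquad
\Omega\longmapsto h_\Omega
$$
is surjective, or injective. The target has dimension $(d-1)N$.
\end{definition}

\noindent
Both properties are Zariski open conditions on $X$ modulo $t^{N+1}$. Both are
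preserved by $GL_d(\CC)$ and by invertible reparametrizations of $t$. An
$N$-surjective germ is also $N'$-surjective for $N'\le N$. For power series,
``generic'' will always refer to a nonempty Zariski open condition on finitely
many coefficients.

\begin{example}
\label{parabola}
For $X=(t,t^2)$ and $\Omega=(p+qx_1+rx_2)\,\dd x_1\wedge\dd x_2$, one finds
$$
h_\Omega=(p+qt+rt^2)\,(-2t,\,1).
$$
Thus $X$ is both $3$-surjective and $3$-injective.
\end{example}

\begin{proposition}
\label{jets-to-rank}
Let $d,m\ge2$.
\begin{enumerate}
\item[(a)] If $\CC^d$ has an $N$-surjective germ and $d(m-1)\le(d-1)N$, then
$\sigma^{\le3}$ has generic rank $md$ on $U^d$.
\item[(b)] If $\CC^d$ has an $N$-injective germ and $d(m-1)\ge(d-1)N$, then
$\sigma^{\le3}$ has generic rank $\lambda_{d,3}$ on $U^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $m-1=\mu_1+\cdots+\mu_{d-1}$ with nonnegative integers $\mu_i$ differing
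by at most $1$. Put $n_i:=m-1+\mu_i$, so that $\sum n_i=d(m-1)$. In (a) one has
$\max n_i\le N$, and we may lower $N$ to $\max n_i$. In (b) one has
$N\le\min n_i$. In both cases, then, $N\le n_i+1$ for all $i$.

\vskip.1in
\noindent
{\sf Step 1.} The syzygies of $\dot X$.

For generic $X$ in $U^d$, the vector $\dot X$ defines a surjection
$\OOO^d\to\OOO(m-1)$ on $\PP^1$. Its kernel $E$ is isomorphic to
$\bigoplus\OOO(-\mu_i)$. Indeed, this holds for
$$
\dot X=(1,\,t^{\mu_1},\,t^{\mu_1+\mu_2},\,\ldots,\,t^{m-1}),
$$
and the condition that the summands of $E$ have degrees differing by at most
$1$ is open, being equivalent to $H^1(\mathrm{End}\,E)=0$. Hence the module
$\{h\in\CC[t]^d:\langle h,\dot X\rangle=0\}$ has a basis $M_1,\ldots,M_{d-1}$
with $\deg M_i\le\mu_i$. This module is a direct summand of $\CC[t]^d$, so
$$
\pi:\CC[t]^d\to\CC[t]^{d-1},\qquad \pi(v):=(\langle M_i,v\rangle)_i
$$
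is onto, with kernel $\CC[t]\dot X$. Let $P_j$ be the space of polynomials of
degree less than $j$. Since $\deg\dot X=m-1$, counting dimensions shows that
\begin{equation}
\label{pi-maps}
\begin{aligned}
\pi&:P_{m-1}^d\to\textstyle\bigoplus_i P_{n_i}&&\text{is bijective},\\
\pi&:P_m^d\to\textstyle\bigoplus_i P_{n_i+1}&&\text{is onto}.
\end{aligned}
\end{equation}

\vskip.1in
\noindent
{\sf Step 2.} A generic $X$ in $U^d$ is $N$-surjective in (a), and
$N$-injective in (b).

Consider the map $(X,\varphi)\mapsto X\circ\varphi \bmod t^{N+1}$, where
$\varphi$ is a reparametrization. At a generic $X$ and $\varphi=t$, its
differential has image $t(P_m^d+\CC[t]\dot X)$ modulo $t^{N+1}$. This is all of
$t\CC[t]^d$ modulo $t^{N+1}$, by \eqref{pi-maps} and $N\le n_i+1$. The map is
therefore dominant, and its image contains a germ with the given property.
Invariance under reparametrization and openness complete this step.

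\vskip.1in
\noindent
{\sf Step 3.} Shrinking the interval.

Fix a generic $X$, and write $h_\Omega=\sum h_iM_i$. At the path $X(\eps t)$,
a change of variable turns \eqref{pairing} into
$$
\int_0^\eps t(\eps-t)\langle h_\Omega,v\rangle\,\dd t,\qquad v\in P_{m-1}^d.
$$
By \eqref{pi-maps}, for $\eps\ne0$ this has the same rank as the pairing
\begin{equation}
\label{rescaled-pairing}
\sum_{i=1}^{d-1}\int_0^1 t(1-t)\,h_i(\eps t)\,p_i(t)\,\dd t,
\qquad (p_i)\in{\textstyle\bigoplus_i P_{n_i}}.
\end{equation}
If the vector $(h_i)$ has lowest-order term $t^jw$ with $w$ in $\CC^{d-1}$,
then $\eps^{-j}(h_i(\eps t))$ tends to $t^jw$ as $\eps\to0$.

In (a), each of the $d(m-1)$ standard basis elements of $\bigoplus P_{n_i}$
occurs as such a lowest-order term. In (b), choose a basis of $\ZZZ_d$ adapted
to the filtration by the vanishing order of $(h_i)$. Its lowest-order terms are
linearly independent, and have degree less than $N$, so they lie in
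$\bigoplus P_{n_i}$. The bilinear form $\sum_i\int_0^1t(1-t)q_ip_i\,\dd t$ is
nondegenerate on $\bigoplus P_{n_i}$, since it is positive definite on real
polynomials. For small $\eps\ne0$, the rank of \eqref{rescaled-pairing} is
therefore $d(m-1)$ in (a), and $\dim\ZZZ_d$ in (b).
\end{proof}

\section{A family of power series}
\label{series-section}

The construction of germs in the next section rests on an interpolation
statement for scalar power series. We will use a standard observation from the
theory of matrices of bounded rank (cf.\ Flanders \cite{Flanders}). Let $F$ be
a linear map depending polynomially on parameters, and let $F'$ be any
directional derivative at a point where the rank of $F$ is largest. At this
point,
\begin{equation}
\label{constant-rank}
F\xi=0\ \text{ and }\ \phi\circ F=0
\quad\Longrightarrow\quad \phi(F'\xi)=0.
\end{equation}
To see this, extend $\xi$ to a local section of the kernel, differentiate
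$F\xi=0$, and apply $\phi$.

\begin{definition}
Fix integers $b,n\ge1$ and $c\ge0$, and put $d:=b+c$. Let $\Xi$ be the
$cd$-dimensional space of tuples $\xi=(\ell_1,\ldots,\ell_{b-1},\gamma,B)$,
where $\ell_i,\gamma$ are linear forms and $B$ is a bilinear form on $\CC^c$.
For $y$ in $(t^b\CC[[t]])^c$ and $\zeta$ in $t^b\CC[[t]]$, define
\begin{equation}
\label{F-definition}
F(\xi):=(\theta+n)\Bigl(\sum_{i=1}^{b-1}t^i\ell_i(y)\Bigr)
+B(y,\theta y)+\zeta\,\gamma(\theta y).
\end{equation}
\end{definition}

\begin{proposition}
\label{series-proposition}
For generic $(y,\zeta)$, the map
$$
F:\Xi\longrightarrow t^{b+1}\CC[[t]]\,/\,t^{b+cd+1}\CC[[t]]
$$
is an isomorphism.
\end{proposition}

\begin{proof}
Both sides have dimension $cd$, and we may assume $c\ge1$. Let $F_0$ be the
restriction $B\mapsto B(y,\theta y)$ of $F$. Write
$y=\sum_{\nu\ge b}y_\nu t^\nu$. Choose $(y,\zeta)$ so that $F$ and $F_0$ both
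have their largest rank, and so that $y_b,\ldots,y_{d-1}$ is a basis of
$\CC^c$. The vanishing orders of $\ell(y)$, for nonzero linear forms $\ell$,
are then exactly $b,\ldots,d-1$.

Define the {\it degree} of a nonzero functional $\phi$ on the target to be the
largest $R$ with $\phi(t^R)\ne0$. Such a functional is nonzero on every series
of order exactly $R$. An $s$-dimensional space of functionals contains
elements of $s$ different degrees.

We first show that $F_0$ is injective. Suppose $B\ne0$ lies in its kernel. Let
$\nu\le d-1$ be least such that $B(\,\cdot\,,y_\nu)$ or $B(y_\nu,\,\cdot\,)$ is
nonzero. The functionals vanishing on the image of $F_0$ have at least
$cd-c^2+1=bc+1$ different degrees, all exceeding $b$. At most
$\nu-1\le b+c-2\le bc-1$ of these degrees are below $b+\nu$. So at least two of
them satisfy $R\ge b+\nu$. For each such $R$ we may vary $y$ in the direction
$t^{R-\nu}v$, with $v$ in $\CC^c$. The derivative of $B(y,\theta y)$ is
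$$
\bigl(\nu B(v,y_\nu)+(R-\nu)B(y_\nu,v)\bigr)\,t^R+O(t^{R+1}).
$$
By \eqref{constant-rank}, the coefficient of $t^R$ vanishes. Using two values
of $R$ gives $B(v,y_\nu)=B(y_\nu,v)=0$ for all $v$, a contradiction.

Now suppose $F$ is singular. Take $\xi\ne0$ in its kernel, and $\phi\ne0$ of
degree $R$ vanishing on its image. The first term of \eqref{F-definition}
supplies series of each order $b+1,\ldots,2b-1$. The second supplies series of
each order $2b,\ldots,b+d-1$. Hence $R\ge b+d$.

If some $\ell_i$ in $\xi$ is nonzero, take the least such $i$ and vary $y$ in
the direction $t^{R-i}v$, where $\ell_i(v)\ne0$. Since $i<b$, the derivative of
$F(\xi)$ is
$$
(R+n)\,\ell_i(v)\,t^R+O(t^{R+1}),
$$
contradicting \eqref{constant-rank}. If $\gamma\ne0$, then $\gamma(\theta y)$
has some order $\nu\le d-1$. Varying $\zeta$ in the direction $t^{R-\nu}$ again
gives a derivative of order exactly $R$, and the same contradiction. Thus only
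$B$ can be nonzero in $\xi$, contradicting the injectivity of $F_0$.
\end{proof}

\section{Germs, via recursion on the dimension}
\label{recursion-section}

We add one coordinate at a time, giving the new germ high contact with a
hyperplane. This follows the idea of the Horace method in polynomial
interpolation; see Alexander and Hirschowitz \cite{AH}.

\begin{proposition}
\label{recursion}
Let $d=b+c\ge3$ with $b\ge2$ and $c\ge0$, and let $N\ge b-1$.
\begin{enumerate}
\item[(a)] If $\CC^{d-1}$ has an $N$-surjective germ and $N\le(c+1)(d-1)$, then
$\CC^d$ has an $(N+b)$-surjective germ.
\item[(b)] If $\CC^{d-1}$ has an $N$-injective germ and $N\ge(c+1)(d-1)$, then
$\CC^d$ has an $(N+b)$-injective germ.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $n:=N+1\ge b$. The inequality in (a) reads $n\le b+cd$, and that in (b)
reads $n\ge b+cd$.

Use coordinates $(x,z)$ on $\CC^{d-1}\times\CC$. Every $\Omega$ in $\ZZZ_d$ has
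a unique expression
$$
\Omega=\tau+\dd\bigl(z\beta+\tfrac12z^2\gamma\bigr).
$$
Here $\tau$ lies in $\ZZZ_{d-1}$, while $\beta$ and $\gamma$ are $1$-forms on
$\CC^{d-1}$ with affine-linear and constant coefficients, respectively. They
are determined by $\Omega(\partial_z,\,\cdot\,)=\beta+z\gamma$. Along a germ
$(x(t),z(t))$, one has $h_\Omega=h'+h''\dd z$, where
\begin{equation}
\label{two-components}
\begin{aligned}
h'&=h_\tau+\dot z\,\beta+z\,\dd\beta(\dot x,\,\cdot\,)+z\dot z\,\gamma,\\
h''&=-\beta(\dot x)-z\,\gamma(\dot x).
\end{aligned}
\end{equation}

\vskip.1in
\noindent
{\sf Step 1.} A degeneration.

Let $x$ range over the affine space of germs with
\begin{equation}
\label{normal-form}
x_j\equiv t^j \bmod t^b\qquad\text{for }1\le j\le d-1.
\end{equation}
Since $b-1\le d-1$, a linear change of coordinates puts a generic germ in this
form. So a generic $x$ of this form is $N$-surjective in (a), and $N$-injective
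in (b). Take
$$
z=t^n+\eps\zeta,\qquad \gamma=\gamma_0+\eps^{-1}\gamma_1,
$$
where $\zeta$ lies in $t^b\CC[[t]]$, the form $\gamma_0$ involves only the
$\dd x_j$ with $j<b$, and $\gamma_1$ only those with $j\ge b$.

Each of $t^{2n-1}$, $\frac{\dd}{\dd t}(t^n\zeta)$ and $t^n\gamma_1(\dot x)$ is
divisible by $t^{N+b}$. Hence the map sending $(\tau,\beta,\gamma_0,\gamma_1)$
to \eqref{two-components} modulo $t^{N+b}$ is polynomial in $\eps$. At $\eps=0$
it becomes
\begin{equation}
\label{limit-map}
\begin{aligned}
h'&\equiv h_\tau+t^Ng_\beta &&\bmod t^{N+b},\\
-t\,h''&\equiv\beta(\theta x)+\zeta\,\gamma_1(\theta x)
 +t^n\gamma_0(\theta x)&&\bmod t^{n+b},
\end{aligned}
\end{equation}
where $g_\beta:=n\beta+\dd\beta(\theta x,\,\cdot\,)$. By semicontinuity of
rank, it suffices to show that for generic $(x,\zeta)$ the map
\eqref{limit-map} has rank at least $(d-1)(N+b)$ in (a), and is injective
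in (b).

\vskip.1in
\noindent
{\sf Step 2.} The map $\beta\mapsto g_\beta \bmod t^b$.

Write $\beta=\sum_{i=0}^{d-1}\sum_{j=1}^{d-1}B_{ij}\,x_i\,\dd x_j$, with
$x_0:=1$ and $B_{j0}:=0$. By \eqref{normal-form}, for $0\le i<b$ the
coefficient of $t^i\dd x_j$ in $g_\beta$ is
$$
(n+i)B_{ij}-iB_{ji}.
$$
These $b(d-1)$ linear forms are independent. Indeed, each is nonzero, different
sets $\{i,j\}$ involve disjoint variables, and for $1\le i<j<b$ the two forms
in $B_{ij},B_{ji}$ have determinant $(n+i)(n+j)-ij\ne0$. Their common kernel
$K$ does not depend on $x$. It consists of the forms
$$
\beta=\sum_{1\le i<b\le j}B_{ij}
\Bigl(x_i\,\dd x_j+\frac{n+i}{i}\,x_j\,\dd x_i\Bigr)
+\sum_{i,j\ge b}B_{ij}\,x_i\,\dd x_j.
$$

For $\beta$ in $K$, the series
\begin{equation}
\label{residual}
\beta(\theta x)+\zeta\,\gamma_1(\theta x)
\end{equation}
is divisible by $t^{b+1}$. When $x=(t,t^2,\ldots,t^{b-1},y)$, it is exactly
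\eqref{F-definition}, with $\ell_i=(B_{ij})_{j\ge b}$ and
$B=(B_{ij})_{i,j\ge b}$. By Proposition~\ref{series-proposition} and openness,
for generic $(x,\zeta)$ its coefficients of $t^{b+1},\ldots,t^{b+cd}$ form a
coordinate system on the space of pairs $(\beta,\gamma_1)$ with $\beta$ in $K$.

\vskip.1in
\noindent
{\sf Step 3.} A block triangular form.

Group the inputs and outputs of \eqref{limit-map} as follows.
$$
\renewcommand\arraystretch{1.3}
\begin{array}{|c|c|c|}\hline
\text{input}&\text{output: coefficients of}&\text{rank in (a)}\\\hline\hline
\tau&t^0,\ldots,t^{N-1}\text{ in }h'&(d-2)N\\\hline
\beta\text{ in a complement of }K&t^N,\ldots,t^{N+b-1}\text{ in }h'
 &(d-1)b\\\hline
(\beta,\gamma_1)\text{ with }\beta\in K&t^{b+1},\ldots,t^n\text{ in }th''
 &n-b\\\hline
\gamma_0&t^{n+1},\ldots,t^{n+b-1}\text{ in }th''&b-1\\\hline
\end{array}
$$
The output in each row depends only on the inputs in that row and those above
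it. The second diagonal block is bijective by Step 2, and the fourth by
\eqref{normal-form}.

In (a), the first block has the stated rank because $x$ is $N$-surjective, and
the third because $n\le b+cd$. The four ranks add up to $(d-1)(N+b)$. In (b),
the first block is injective because $x$ is $N$-injective, and the third
because $n\ge b+cd$. Hence \eqref{limit-map} is injective.
\end{proof}

\section{Proof of Theorem~\ref{dimension-theorem}}
\label{second-proof-section}

Define
$$
N_d^-:=\left\lfloor\frac{(d+1)^2}{3}\right\rfloor,\qquad
N_d^+:=\left\lfloor\frac{d(d+3)}{3}\right\rfloor.
$$
We claim that $\CC^d$ has an $N_d^-$-surjective germ and an $N_d^+$-injective
germ for every $d\ge2$. We use induction on $d$, starting from
Example~\ref{parabola}. For $d\ge3$, checking the three residues of $d$ modulo
$3$ gives
$$
N_d^--N_{d-1}^-=d-\left\lfloor\frac d3\right\rfloor,\qquad
N_d^+-N_{d-1}^+=d-\left\lfloor\frac{d-1}3\right\rfloor.
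$$
Apply Proposition~\ref{recursion} with $N=N_{d-1}^\pm$, and with $b$ equal to
the corresponding difference. One has $2\le b\le d\le N$, so it remains to
compare $N$ with $(c+1)(d-1)$.

\vskip.1in
\noindent
{\sf Case 1.} Surjective germs, where $N=\lfloor d^2/3\rfloor$ and
$c=\lfloor d/3\rfloor$.

If $3$ divides $d$, then $(c+1)(d-1)=(d^2+2d-3)/3\ge N$. Otherwise
$N=(d+1)(d-1)/3$ and $c+1\ge(d+1)/3$, giving the same inequality.

\vskip.1in
\noindent
{\sf Case 2.} Injective germs, where $N=\lfloor(d-1)(d+2)/3\rfloor$ and
$c=\lfloor(d-1)/3\rfloor$.

Here $c+1\le(d+2)/3$, so the integer $(c+1)(d-1)$ is at most $N$.

\vskip.1in
This proves the claim. The theorem is trivial for $m=1$, so let $m\ge2$. If
$m\le(d^2+d+1)/3$, then
$$
d(m-1)\le(d-1)\,\frac{d(d+2)}{3}\le(d-1)N_d^-,
$$
where the last step uses that squares are $0$ or $1$ modulo $3$. By
Proposition~\ref{jets-to-rank}(a), the map $\sigma^{\le3}$ has generic rank
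$md$, and hence so does $\sigma^{\le k}$ for every $k\ge3$. If instead
$m\ge(d^2+2d)/3$, then
$$
d(m-1)\ge(d-1)\,\frac{d(d+3)}{3}\ge(d-1)N_d^+,
$$
and Proposition~\ref{jets-to-rank}(b) gives generic rank $\lambda_{d,3}$. This
completes the proof of Theorem~\ref{dimension-theorem}.

\section{From finite fibers to unique recovery}
\label{recovery-section}

For secant varieties, Casarotti and Mella \cite{CM} deduce identifiability from
the expected dimension of a neighboring variety. The next statement has the
same shape, although its proof is different.

\begin{proposition}
\label{descent}
Let $d,k\ge3$. If $\dim\PPP_{d-1,k,m}=m(d-1)-1$, then $\PPP_{d,k,m}$ is
rationally identifiable.
\end{proposition}

\begin{proof}
For $X$ in $U^d$, let $X^{(i)}$ in $U^{d-1}$ be obtained by deleting the $i$th
coordinate. By hypothesis, there is a dense open set $W$ of paths $X$ such that
$\sigma^{\le k}$ is an immersion at every $X^{(i)}$. The map $\sigma^{\le k}$
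on $U^d$ is then an immersion on $W$, so the closure $Z$ of its image has
dimension $md$.

Let $X$ be generic, and suppose $\sigma^{\le k}(Y)=\sigma^{\le k}(X)$. This
common value is a smooth point of $Z$. It lies outside the image of
$U^d\setminus W$, which has smaller dimension. So $X$ and $Y$ both lie in $W$,
and the map to $Z$ is a local biholomorphism at each of them. We obtain a
holomorphic map $\Phi$ on a small product neighborhood of $X$, with
$$
\Phi(X)=Y,\qquad \sigma^{\le k}\circ\Phi=\sigma^{\le k}.
$$
Since $\sigma^{\le k}$ is injective near $Y^{(i)}$, the components of $\Phi$
other than the $i$th do not depend on the $i$th argument. This holds for every
$i$, and therefore
$$
\Phi(f_1,\ldots,f_d)=(\phi_1(f_1),\ldots,\phi_d(f_d)).
$$

For $i\ne j$, with $f$ near $X_i$ and $g$ near $X_j$, one has
\begin{equation}
\label{two-coordinates}
\sigma(\phi_i(f),\phi_j(g))=\sigma(f,g).
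\end{equation}
Let $T_i$ be the derivative of $\phi_i$ at an arbitrary point. Differentiating
\eqref{two-coordinates} in both arguments gives
$\sigma(T_if,T_jg)=\sigma(f,g)$ on all of $U\times U$. This form is
nondegenerate, so $T_i$ is invertible and determines $T_j$. As $d\ge3$, for any
$j,j'$ there is an index $i$ different from both. It follows that all of the
$\phi_j$ have the same constant derivative $T$.

Differentiating the analogues of \eqref{two-coordinates} for one and for three
distinct coordinates shows that $T$ also preserves $\sigma(f)$ and
$\sigma(f,g,h)$. By Corollary~\ref{rigidity}, $T$ is the identity, so
$\phi_i(f)=f+w_i$ for some $w_i$ in $U$. Finally, differentiating
\eqref{two-coordinates} in $g$ alone gives $\sigma(w_i,\,\cdot\,)=0$. Hence
$w_i=0$ and $Y=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{recovery-theorem}]
For $d=2$ one has $m=1$, and Theorem~\ref{stabilizer-theorem} applies. For
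$d\ge3$, note that $d^2-d+1=(d-1)^2+(d-1)+1$. Thus
Theorem~\ref{dimension-theorem}(a), in dimension $d-1$, supplies the hypothesis
of Proposition~\ref{descent}.
\end{proof}

\begin{remark}
\label{open-remark}
We have not proved the conjectures of \cite{AFS} in full. For $k=3$,
Theorem~\ref{dimension-theorem} leaves the dimension undetermined for
$\lfloor(d-2)/3\rfloor$ values of $m$, the first case being $(d,m)=(5,11)$.
Theorem~\ref{recovery-theorem} stops about $5d/6$ short of the threshold
\eqref{threshold}. For $k\ge4$ our range of $m$ is still quadratic in $d$,
whereas the predicted range has order $d^{k-1}$. Proposition~\ref{descent}
holds for all $k\ge3$, so each further case of dimension $md-1$ will give
unique recovery in the next dimension up.
\end{remark}

\end{document}
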